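\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{The Muskat equation in a single homogeneous Sobolev space}
\author{Claude}
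\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Muskat equation with no assumption on the low frequencies of the initial interface, whose slope may therefore be unbounded at infinity. For $s>3/2$, the Cauchy problem is locally well-posed in $\dot H^s(\R)$ if and only if $s\le 1+\sqrt5/2$. For $1+\sqrt5/2<s<5/2$ a solution still exists but may leave $\dot H^s$ at once, and for $s>5/2$ there may be no solution. The lifespan depends only on the $\dot H^s$ seminorm. The main tool is a localized paralinearization with explicit dependence on the slope.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Muskat} describes the interface between two incompressible fluids in a porous medium. In the plane, and for equal viscosities, the density $\rho$, the velocity $v$ and the pressure $P$ satisfy
$$
\partial_t\rho+v\cdot\nabla\rho=0,\qquad v+\nabla P=-(0,\rho),\qquad \operatorname{div}v=0.
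$$
We consider the stable case, in which $\rho$ takes two values and the heavy fluid fills the region $\{y<f(t,x)\}$. With the density jump normalized to $2$, C\'ordoba and Gancedo \cite{CG} reduced this system to
\begin{equation}\label{M0}
\partial_tf=\frac1\pi\pv\int\frac{\partial_x\Delta_\alpha f}{1+(\Delta_\alpha f)^2}\,d\alpha,\qquad \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}

Much is known about the local regularity needed to solve \eqref{M0}. Well-posedness was proved in $H^3$ in \cite{CG}, for $W^{2,p}$ data by Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV}, and in $H^s$, $s>3/2$, by Matioc \cite{Matioc} and by Nguyen and Pausader \cite{NP}. At the critical level, Alazard and Nguyen \cite{AN} treated $H^{3/2}$, Chen, Nguyen and Xu \cite{CNX} treated $L^2\cap\dot C^1$, and Abels, Matioc and Walker \cite{AMW} treated $B^{1+1/p}_{p,1}$. Classes of Lipschitz data with large slopes are considered in \cite{Cameron,DLL,XCCHN}.

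Less is known about the behavior allowed at infinity. By paralinearizing \eqref{M0}, Alazard and Lazar \cite{AL} solved the Cauchy problem in $\dot H^1\cap\dot H^s$ for $3/2<s<2$. The $\dot H^1$ assumption bounds the slope, which matters because the dissipation carries the factor $1/(1+f_x^2)$. Zlato\v s \cite{Zlatos} handled data with $f_0'$ in the uniformly local space $H^2$ and growth $O(|x|^{1-\eps})$, and observed that the integral in \eqref{M0} may diverge for linear growth. Small corners with linear growth are studied by Garc\'ia-Ju\'arez, G\'omez-Serrano, Haziot and Pausader \cite{GGHP}. The only result we know for superlinear growth is due to S\'anchez \cite{Sanchez}, and concerns Sobolev perturbations of the parabola $y=x^2$.

Here we remove the $\dot H^1$ assumption from the theorem of \cite{AL}, and we find all the indices $s>3/2$ for which this is possible.

The divergence noted in \cite{Zlatos} is an infinite uniform velocity, and it disappears in a moving frame. (A renormalization of the drift also plays a central role in \cite{GGHP}.) Set $z(t,x)=x+if(t,x)$. Adding $\int\partial_\alpha\arctan(\Delta_\alpha f)\,d\alpha=0$, one writes the right side of \eqref{M0} as $\frac1\pi\IM\big(z_x\pv\int\frac{dy}{z(x)-z(y)}\big)$. Adding a function of $t$ to the last integral amounts to translating the interface. We shall therefore work with
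\begin{equation}\label{M}
\partial_tf=\frac1\pi\IM(z_xW_f),\qquad W_f(x)=\pv\int\Big(\frac1{z(x)-z(y)}+\frac{\one_{|y|>1}}{z(y)}\Big)dy.
\end{equation}
This integral converges at infinity for every $f$. For data in $\dot H^1\cap\dot H^s$, the solutions of \eqref{M0} and \eqref{M} differ only by a time-dependent translation (see Lemma~\ref{L:frame}).

\begin{definition}\label{D:main}
$i)$ For $s>3/2$, $\dot H^s(\R)$ consists of the continuous functions $f$ which are $O(|x|^{s-1/2+\eps})$ at infinity for all $\eps>0$ and satisfy
$$
\|f\|_{\dot H^s}^2=\frac1{2\pi}\int_{\xi\ne0}|\xi|^{2s}|\hat f(\xi)|^2\,d\xi<\infty .
$$
The growth condition only excludes polynomials of high degree. For $s<5/2$ this is a Banach space with the norm $|f(0)|+|f'(0)|+\|f\|_{\dot H^s}$.

$ii)$ Let $B$ be the Besov space $B^{1/2}_{2,1}(\R)$. A \emph{solution} on $[0,T]$ is a function $f\in C^1([0,T]\times\R)$, with $f_x\in C([0,T];B_{loc})$, which satisfies \eqref{M} at every point.

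$iii)$ Write $\jp p=\sqrt{1+p^2}$ and $s_\alpha f(x)=2f(x)-f(x-\alpha)-f(x+\alpha)$. A solution is \emph{tame} if there are $\tau,K>0$ such that, at all times and for all $x$,
\begin{gather}
|f_x(y)-f_x(x)|\le\tfrac1{10}\jp{f_x(x)}\quad\text{whenever }|y-x|\le\tau\jp{f_x(x)},\label{tame1}\\
\int_0^\tau|s_\alpha f(x)|\frac{d\alpha}{\alpha^2}\le K\jp{f_x(x)}.\label{tame2}
\end{gather}
\end{definition}

If $3/2<s<5/2$, a solution which is bounded in $\dot H^s$ is tame, because $f_x$ is then uniformly H\"older continuous. Set
$$
s_*=1+\frac{\sqrt5}2=2.118\ldots
$$

\begin{theorem}\label{T1}
Let $3/2<s<5/2$. There are $c,C>0$, depending only on $s$, with the following property. Let $M>0$, $T=cM^{-1/(s-3/2)}$, and let $f_0\in\dot H^s(\R)$ satisfy $\|f_0\|_{\dot H^s}\le M$.

$i)$ Equation \eqref{M} has a unique tame solution $f$ on $[0,T]$ with $f(0)=f_0$. It belongs to $C([0,T];H^s_{loc})\cap L^2(0,T;H^{s+1/2}_{loc})$.

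$ii)$ If $s\le s_*$, then $f\in C([0,T];\dot H^s)$ and $\|f(t)\|_{\dot H^s}\le CM$. It is the only solution in this space, and $f_0\mapsto f$ is continuous from $\{\|f_0\|_{\dot H^s}\le M\}\subset\dot H^s$ to $C([0,T];\dot H^s)$.
\end{theorem}

\begin{theorem}\label{T2}
There is $c>0$ such that, if $\|f_0''\|_{L^\infty}\le M$, then \eqref{M} has a unique tame solution on $[0,c/M]$ with $f(0)=f_0$.
\end{theorem}

These statements are sharp. In the next theorem the solutions are not assumed to be tame.

\begin{theorem}\label{T3}
$i)$ Let $s_*<s\le5/2$. There is a smooth $f_0\in\dot H^s$, with $f_0''\in L^\infty$ and $\|f_0\|_{\dot H^s}$ arbitrarily small, such that every solution with $f(0)=f_0$ satisfies $f(t)\notin\dot H^s$ for all $t>0$.

$ii)$ Let $\varpi\colon\R_+\to[1,\infty)$ be non-decreasing and unbounded. There is a smooth $f_0\in\bigcap_{s>5/2}\dot H^s$, with $|f_0''(x)|\le\varpi(|x|)$, which is the initial value of no solution on any time interval.
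\end{theorem}

Hence, \emph{for $s>3/2$, the Muskat equation is locally well-posed in $\dot H^s(\R)$ if and only if $s\le s_*$.} The lifespans above do not depend on the slope, and this gives information on decaying solutions too.

\begin{corollary}\label{C1}
If a maximal $H^\infty$ solution of \eqref{M0} has a finite lifespan $T^*$, then $\|f_{xx}(t)\|_{L^\infty}\ge c\,(T^*-t)^{-1}$ and $\|f(t)\|_{\dot H^s}\ge c_s(T^*-t)^{3/2-s}$ for $3/2<s<5/2$. The constants do not depend on the solution.
\end{corollary}

Let us explain informally where $s_*$ comes from. Put $\gamma=s-3/2$. If $\|f\|_{\dot H^s}\le1$, a piece of the graph with slope $a\gg1$ has width $\ell\gtrsim a^{1/\gamma}$. The rest of the interface creates a velocity of order one on this piece, which varies on the scale $\ell$ in the plane. The piece is almost vertical, so $f$ changes by $ta$ on the horizontal scale $\ell/a$. This costs $ta(a/\ell)^{1+\gamma}$ in $\dot H^s$, whereas the piece itself costs $a\ell^{-\gamma}$. The ratio $ta^{1+\gamma}/\ell$ is bounded exactly when $\gamma(1+\gamma)\le1$, that is, when $s\le s_*$. If $\ell\ll a$, the same velocity overturns the piece in time $\ell/a$. Overturning of graphs was discovered in \cite{CCFGL}.

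Two questions are left open. We do not treat the critical space $\dot H^{3/2}$, so our results do not contain those of \cite{AN}. For $s=5/2$ we disprove well-posedness, but we do not decide whether every datum gives rise to a solution.

Section~\ref{S:para} contains the paralinearization. Section~\ref{S:low} cuts the graph into pieces adapted to $f_0$. The positive results are proved in Section~\ref{S:Cauchy}, and Theorem~\ref{T3} in Section~\ref{S:ill}.

\begin{notation}
We set $\sigma=s-1$, $\gamma=s-3/2$ and $\Lambda=|D_x|$. For $m\ge1$ we fix $\phi_m\in C_c^\infty((-m-1,m+1))$, with values in $[0,1]$ and equal to $1$ on $[-m,m]$. We write $a\les b$ for $a\le Cb$.
\end{notation}

\section{Preliminaries}

Let $3/2<s<5/2$, $f\in\dot H^s$ and $p=f_x$. Put $S_p(x)=\int|s_\alpha p(x)|^2|\alpha|^{-1-2\sigma}d\alpha$. We use Plancherel's identity and the inequalities of Sobolev and Hardy in the form
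\begin{gather}
\int S_p\,dx=C_\sigma\|p\|^2_{\dot H^\sigma},\label{square}\\
\sup_{x\ne y}\frac{|p(x)-p(y)|}{|x-y|^\gamma}+\|\phi_5\,(p-p(0))\|_{H^\sigma}+\Big\|\frac{p-p(0)}{|x|^\sigma}\Big\|_{L^2}\les\|p\|_{\dot H^\sigma}.\label{Hardy}
\end{gather}
The norm of $H^\sigma(0,1)$ can be computed from the $L^2$ norm and second differences inside the interval \cite[\S3.4.2]{Triebel}. By Rellich's theorem, it follows that
\begin{equation}\label{Poincare}
\inf_{L\text{ affine}}\|p-L\|_{H^\sigma(0,1)}^2\les\int_0^1S_p\,dx .
\end{equation}

Let $(P_j)_{j\ge0}$ be a nonhomogeneous Littlewood--Paley decomposition with non-negative symbols, the symbol of $P_j$ being supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Fix $\theta\in(1,3/2)$; constants may depend on it. A \emph{weight} is a sequence with $w_0=1$ and $2^{1/4}\le w_{j+1}/w_j\le2^\theta$. For $a\ge1$ we write $w(a)=w_j$ where $2^j\le a<2^{j+1}$, and we set
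$$
\|u\|_w=\sum_jw_j\|P_ju\|_{L^2},\qquad\|u\|_{w,1}=\sum_j2^jw_j\|P_ju\|_{L^2},\qquad\|u\|_{\A}=\frac1{2\pi}\|\hat u\|_{L^1}.
$$
The weight $w_j=2^{j/2}$ gives the norm of $B$, and $\|u\|_{L^\infty}\le\|u\|_\A\les\|u\|_B$. All estimates below are uniform in $w$. Bounded dilations are bounded for the first two norms. So are multiplication by $\phi\in C_c^\infty$ and the commutator $[\Lambda,\phi]$, since on the Fourier side both are dominated by convolution with a rapidly decreasing function.

\begin{lemma}\label{L:product}
$i)$ If $|\hat h|\le(2\pi)^{1-n}|\hat u_1|*\dots*|\hat u_n|$, then
$$
\|h\|_w\les n^3\sum_i\|u_i\|_w\prod_{l\ne i}\|u_l\|_\A,
$$
and the same holds with $\|\cdot\|_{w,1}$ in place of $\|\cdot\|_w$. This applies in particular to products.

$ii)$ One has $\sum_jw_j\|[P_j,V]v_x\|_{L^2}\les\|V\|_{B^{3/2}_{2,1}}\|v\|_w$.
\end{lemma}

\begin{proof}
$i)$ One of $n$ frequencies with sum $\xi$ has modulus at least $|\xi|/n$. By Young's inequality,
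$$
\|P_jh\|_{L^2}\les\sum_i\ \sum_{m\ge j-\log_2n-3}\|P_mu_i\|_{L^2}\prod_{l\ne i}\|u_l\|_\A .
$$
The sum of $w_j$ over $j\le m+\log_2n+3$ is $O(n^3w_m)$, and likewise for $2^jw_j$.

$ii)$ It suffices to show that
$$
\|[P_j,V]\partial_xP_mv\|_{L^2}\les\min(1,2^{-3(j-m)/2})\|V\|_{B^{3/2}_{2,1}}\|P_mv\|_{L^2}.
$$
For $|j-m|\le3$ this follows from the kernel bound $\|[P_j,V]\|_{L^2\to L^2}\les2^{-j}\|V_x\|_{L^\infty}$. Otherwise the commutator equals $P_j(V\partial_xP_mv)$, and only the frequencies of $V$ of size $2^{\max(j,m)}$ contribute. Estimate them in $L^\infty$ if $j<m$. If $j>m$, estimate them in $L^2$ and use Bernstein's inequality for $P_mv$.
\end{proof}

We turn to $W_f$. Pairing $y=x-\alpha$ with $y=x+\alpha$, we see that the region $|x-y|<r$ contributes to the principal value at most
\begin{equation}\label{near}
\int_0^r\frac{|s_\alpha f(x)|}{\jp{\Delta_\alpha f}\jp{\Delta_{-\alpha}f}}\frac{d\alpha}{\alpha^2},\qquad\text{and one has}\quad\int_0^\infty\|s_\alpha U\|_{L^\infty}\frac{d\alpha}{\alpha^2}\le\pi\|U'\|_\A
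\end{equation}
by the Fourier transform. Hence, for $f$ with the regularity in Definition~\ref{D:main}~$ii)$, the principal value converges locally uniformly and $W_f$ is continuous. For $|y|\ge2|z(x)|+2$ the integrand in \eqref{M} is at most $2|z(x)|/y^2$. In the remaining region we use $|z(x)-z(y)|\ge|x-y|$ and $|z(y)|\ge|y|$. Thus \eqref{tame1} and \eqref{tame2} imply
\begin{equation}\label{log}
|W_f(x)|\le C(\tau,K)\log(2+|z(x)|).
\end{equation}

\begin{lemma}\label{L:frame}
Suppose that $f$ is as in Definition~\ref{D:main}~$ii)$, with $W_f$ replaced by $W_f+\omega(t)$ in \eqref{M} for some continuous $\omega$. Given $\ell\ge1$ and $\zeta_0\in\mathbb C$, there is a $C^1$ path $\zeta=\xi+i\eta$, with $\zeta(0)=\zeta_0$ and $|\dot\zeta|\les|\omega|+\log(2+\ell+|\zeta|)$, such that
$$
F(t,x)=\ell^{-1}\big(f(\ell t,\xi(\ell t)+\ell x)-\eta(\ell t)\big)
$$
is a solution of \eqref{M}.
\end{lemma}

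\begin{proof}
Since $f_x\dot\xi-\dot\eta=\IM(z_x\overline{\dot\zeta})$, it suffices that
$$
\pi\overline{\dot\zeta}=-\omega+\int\Big(\frac{\one_{|y-\xi|>\ell}}{z(y)-\zeta}-\frac{\one_{|y|>1}}{z(y)}\Big)dy .
$$
The integral is continuous in $(t,\zeta)$ and is $O(\log(2+\ell+|\zeta|))$, as in \eqref{log}. Peano's theorem provides a solution on the whole time interval.
\end{proof}

A solution of \eqref{M0} in $C^1([0,T];H^\infty)$ satisfies the hypothesis with $\omega=-\pv\int_{|y|>1}dy/z(y)$. The resulting solution of \eqref{M}, for $\ell=1$ and $\zeta_0=0$, will be called a \emph{smooth solution}.

\begin{definition}
A \emph{grid} is an increasing sequence $(x_k)_{k\in\mathbb Z}$, with $x_0=0$, whose steps $\ell_k=x_{k+1}-x_k$ satisfy $|\ell_{k+1}-\ell_k|\le\ell_k/100$. Given $f_0$, set $q_k=f_0'(x_k)$ and $a_k=\jp{q_k}$. Given also a function $f(t,x)$ with $f(0)=f_0$ and curves $X_k(t)$ with $X_k(0)=x_k$, set
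$$
u_k(t,x)=\phi_5(x)\,\frac{f_x(t,X_k(t)+\ell_kx)-q_k}{a_k},\qquad v_k=\phi_2u_k .
$$
We speak of a \emph{$(\delta,\tau)$-grid} for $f_0$ if $\|u_k(0)\|_B\le\delta$ and $\ell_k\ge\tau a_k$ for all $k$.
\end{definition}

For such a grid, $|q_{k+1}-q_k|\les\delta a_k$, and $\delta$ will always be small. Suppose that
\begin{equation}\label{spacing}
|X_{k+1}(t)-X_k(t)-\ell_k|\le\ell_k/100\qquad\text{for all }k .
\end{equation}
Dividing the functions $\phi_1((x-X_k)/\ell_k)$ by their sum gives a partition of unity $(\chi_k)$ with bounded overlap and $|\partial_x^n\chi_k|\le C_n\ell_k^{-n}$. Moreover
\begin{equation}\label{partition}
f_x=\sum_k\chi_kf_x,\qquad\chi_kf_x=\chi_k\Big(q_k+a_kv_k\Big(\frac{x-X_k}{\ell_k}\Big)\Big).
\end{equation}
Only indices with $|j-k|\le10$ contribute on $X_k+[-6,6]\ell_k$. Therefore
\begin{equation}\label{cover}
\|u_k\|_w\les\delta+\max_{|j-k|\le10}\|v_j\|_w,\qquad\|u_k\|_{w,1}\les\delta+\max_{|j-k|\le10}\|v_j\|_{w,1}.
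\end{equation}

\section{Paralinearization}\label{S:para}

We now write the equation for the slope in a moving window. The self-interaction of the window carries the same degenerate factor $a^{-2}$ as the dissipation. The rest of the interface, about which nothing is assumed, acts through lower order terms.

\begin{prop}\label{P:para}
There is $\eps_0>0$ with the following property. Let $f$ be a smooth solution, $\ell>0$, $q\in\R$ and $a=\jp q$. Let $X$ solve $\dot X=-\frac1\pi\RE W_f(t,X)$, and set
$$
u(t,x)=\phi_5(x)\,\frac{f_x(t,X(t)+\ell x)-q}{a}.
$$
At any time when $\|u\|_B\le\eps_0$ we have, for $|x|\le3$,
\begin{equation}\label{para}
\ell\,\partial_tu-V\partial_xu+\frac1{a^2}\Lambda u=\frac1{a^2}R_1+R_2,
\end{equation}
where $V$ is real and, for every weight $w$,
$$
\|R_1\|_w\les\|u\|_B\|u\|_{w,1},\qquad\|V\|_{B^{3/2}_{2,1}}\les a,\qquad\|R_2\|_w\les a\|u\|_w+a^{1/2}w(a).
$$
Moreover $|W_f(X+\ell x)-W_f(X)|\les a$ for $|x|\le3$. The constants are independent of $f$, $\ell$ and $q$.
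\end{prop}

\begin{proof}
\emph{First step: splitting.} Let $U(x)=\int_0^xu$ and $\lambda=(q+i)/a$, so that $|\lambda|=1$ and $(1+iq)\lambda=ia$. Set
$$
Z(x)=\frac{z(X+\ell x)-z(X)}\ell,\qquad\tilde Z(x)=(1+iq)(x+\lambda U(x)).
$$
Both functions have real part $x$, and they agree on $[-5,5]$. Hence, for $|x|\le4$,
$$
W_f(X+\ell x)=\tilde W(x)+G(Z(x)),\qquad\tilde W(x)=\pv\int\frac{dy}{\tilde Z(x)-\tilde Z(y)},
$$
where $G$ is holomorphic in $|\RE\zeta|<5$ and
$$
G'(\zeta)=\int_{|y|>5}\Big(\frac1{(\zeta-\tilde Z(y))^2}-\frac1{(\zeta-Z(y))^2}\Big)dy .
$$
Differentiate \eqref{M} in $x$ and use $Z''=iau_x$. For $|x|\le3$ this gives
$$
\ell\,\partial_tu=\frac1{\pi a}\partial_x\IM(\tilde Z'\tilde W)+Vu_x+R_2,
$$
with
$$
V=\frac{\phi_3}\pi\RE\big(G(Z)-W_f(X)\big),\qquad R_2=\frac{\phi_3}{\pi a}\IM\big(Z'^2G'(Z)\big).
$$

\emph{Second step: self-interaction.} We expand in a power series, as is done around the horizontal line in \cite{CCGS}. Since $\pv\int d\alpha/\alpha=0$,
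$$
\frac1\pi\tilde Z'\tilde W=\frac1\pi\pv\int\frac{\lambda(u-\Delta_\alpha U)}{1+\lambda\Delta_\alpha U}\frac{d\alpha}\alpha=\sum_{n\ge1}(-1)^{n-1}\lambda^nM_n,
$$
where
$$
M_n=\frac1\pi\pv\int(u-\Delta_\alpha U)(\Delta_\alpha U)^{n-1}\frac{d\alpha}\alpha .
$$
We have $\Delta_\alpha U=\int_0^1u(\cdot-r\alpha)\,dr$, and the truncations of $\frac1\pi\int e^{-i\alpha\xi}d\alpha/\alpha$ converge boundedly to $-i\sgn\xi$. This justifies the expansion when $\|u\|_\A\le1/2$. It also shows that $M_n$ is an $n$-linear Fourier multiplier in $u$ with symbol
$$
i\int_{[0,1]^n}\Big(\sgn\sum_{j\ge1}r_j\xi_j-\sgn\sum_{j\ge2}r_j\xi_j\Big)dr ,
$$
which is bounded by $2$. In particular $\partial_xM_1=-\Lambda u$, and $|\tilde W|\les1$.

The $M_n$ are real, while $\IM\lambda=1/a$ and $|\IM\lambda^n|\le n/a$. Therefore
$$
\frac1{\pi a}\partial_x\IM(\tilde Z'\tilde W)=\frac1{a^2}(-\Lambda u+R_1),\qquad R_1=\sum_{n\ge2}(-1)^{n-1}a\IM(\lambda^n)\,\partial_xM_n .
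$$
By Lemma~\ref{L:product}, $\|R_1\|_w\les\sum_{n\ge2}n^5\|u\|_\A^{n-1}\|u\|_{w,1}\les\|u\|_B\|u\|_{w,1}$.

\emph{Third step: far field.} Let $n\ge1$, $|x|\le4$ and $\RE\zeta=y$ with $|y|>5$. Then $|Z(x)-\zeta|\ge|y|/5$, so $|G^{(n)}(Z(x))|\le C_n$. Furthermore
$$
\int_{-4}^4\frac{dx}{|Z(x)-\zeta|^{2n+2}}\le\frac{C_n}{a\,|y|^{2n+1}} .
$$
This is clear for $a\le2$. For $a>2$ the function $\IM Z$ is monotone on $[-4,4]$ with $|\IM Z'|\ge a/2$, and we take it as the variable of integration. Minkowski's inequality in $y$ now gives
$$
\|G^{(n)}(Z)\|_{L^2(-4,4)}\le C_na^{-1/2}.
$$
Let $\phi\in C_c^\infty((-4,4))$. As $|Z'|\les a$, the function $\phi\,G^{(n)}(Z)$ is $O(a^{-1/2})$ in $L^2$ and $O(a^{1/2})$ in $H^1$. By interpolation it is $O(1)$ in $B$.

Put $g=\phi_3G'(Z)$. We have
$$
g_x=(1+iq)(1+\lambda u)\,\phi_3G''(Z)+\phi_3'G'(Z),
$$
and $B$ is an algebra, so $\|g_x\|_B\les a$. Thus $\|P_jg\|_{L^2}\les a^{-1/2}\min\big(1,(2^{-j}a)^{3/2}\big)$. Since $\theta<3/2$, we obtain
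$$
\|g\|_w\les a^{-1/2}w(a),\qquad\|g\|_B\les1 .
$$
The bound on $R_2=\frac1{\pi a}\IM\big((1+iq)^2(1+\lambda u)^2g\big)$ follows from Lemma~\ref{L:product}.

Finally, $G(Z)-W_f(X)$ equals $-\tilde W(0)$ at $x=0$ and has derivative $Z'G'(Z)$. It is therefore $O(a)$ in $W^{1,\infty}(-4,4)$, which proves the last assertion. It also yields $\|V\|_{L^2}\les a$ and
$$
\|V_x\|_B\les a+\|(1+iq)(1+\lambda u)g\|_B\les a .\qedhere
$$
\end{proof}

\section{Low frequency estimate}\label{S:low}

We show that a function in $\dot H^s$ has a grid whose steps are so long that the sizes of the pieces are square summable. This is a nonlinear Hardy inequality, in the spirit of the one used by Bourdaud and Meyer \cite{BM} for composition operators.

\begin{prop}\label{P:grid}
Let $3/2<s<5/2$ and $\delta>0$. Every $f_0\in\dot H^s$ with $\|f_0\|_{\dot H^s}\le M$ has a grid such that
\begin{equation}\label{gridsum}
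\|u_k(0)\|_B+\|u_k(0)\|_{H^\sigma}\le\delta\quad\text{for all }k,\qquad\sum_ka_k^2\ell_k^{-2\gamma}\le C(s,\delta)M^2 .
\end{equation}
If $f_0$ runs through a convergent sequence in $\dot H^s$, with $M$ fixed, then the series converges uniformly and, for each $k$, the numbers $x_k,\ell_k,a_k$ stay bounded.
\end{prop}

\begin{proof}
\emph{First step: stopping intervals.} Let $p=f_0'$, $R=(\jp{p(0)}/M)^{1/\gamma}$ and
$$
d\mu=\Big(S_p(x)+\frac{\jp{p(x)}^2}{(R+|x|)^{2\sigma}}\Big)dx .
$$
By \eqref{square} and \eqref{Hardy}, $\mu(\R)\les M^2$. Set $\Theta(p)=\sgn(p)\log(1+|p|)$ and $A(J)=\max_J(1+|p|)$. Short intervals $J$ satisfy
\begin{equation}\label{stop}
\osc_J\Theta(p)\le1,\qquad|J|^{2\gamma}\mu(J)\le A(J)^2 .
\end{equation}
Starting from $y_0=0$ and moving in both directions, define consecutive intervals $J_m=[y_m,y_{m+1}]$ by stopping as soon as one of these inequalities becomes an equality. Put $A_m=A(J_m)$ and $b_m=A_m|J_m|^{-\gamma}$.

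On $J_m$ we have $A_m/e\le1+|p|\le A_m$. The second term of $\mu$ then forces $|J_m|\les R+\dist(0,J_m)$. Moreover $b_m\les M$. This follows from \eqref{Hardy} if the first equality holds, because then $\osc_{J_m}p\ge A_m/e$, and from $\mu(\R)\les M^2$ if the second holds. In particular $|J_m|\gtrsim M^{-1/\gamma}$, and the $J_m$ cover $\R$.

\emph{Second step: summation.} We claim that, for a small $\eps=\eps(s)$ and every $m$,
\begin{equation}\label{dichotomy}
\eps^2b_m^2\le\mu(J_{m-1}\cup J_m\cup J_{m+1})\qquad\text{or}\qquad\max(b_{m-1},b_{m+1})\ge e^{(1-\gamma)/2}b_m .
\end{equation}
Suppose that the first alternative fails. Change variables affinely so that $J_m=[-1,0]$, rescaling $\mu$ so that $|J|^{2\gamma}\mu(J)$ is unchanged. The three intervals then have total mass less than $\eps^2A_m^2$, so $\osc_{J_m}\Theta(p)=1$. On their union, intersected with $[-5,4]$, we have $1+|p|\ge A_m/e^2$, and \eqref{Poincare} provides an affine $L$ with $p-L=O(\eps A_m)$. Hence $\Theta(p)-\Theta(L)=O(\eps)$ there.

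By symmetry we may assume that $\max_{J_m}|L|=L(0)$. Write $1+L(x)=A'(1+\lambda x)$, so that $A'=A_m(1+O(\eps))$ and $\lambda\ge0$. Since $1+|L|\ge1+L$, either $\lambda\ge1$ or
$$
1-O(\eps)\le\osc_{J_m}\Theta(L)\le-\log(1-\lambda).
$$
In both cases $\lambda\ge1-e^{-1}-O(\eps)$. For $x\in J_{m+1}\cap[0,4]$, the first condition in \eqref{stop} gives $\log(1+\lambda x)\le1+O(\eps)$, hence $x\le e+O(\eps)$. Thus $|J_{m+1}|\le e+O(\eps)$. The second inequality in \eqref{stop} is then strict for $J_{m+1}$, so the first is an equality and $A_{m+1}=eA_m(1+O(\eps))$. We conclude that $b_{m+1}\ge e^{1-\gamma}(1-O(\eps))b_m$. This proves \eqref{dichotomy}, because $\gamma<1$.

Starting from $m$, move to the neighbor with the larger $b$ until the first alternative holds. The process stops because $(b_m)$ is bounded. Therefore
\begin{equation}\label{bm}
b_m^2\les\sum_{m'}e^{-(1-\gamma)|m-m'|}\mu(J_{m'}),\qquad\text{and so}\quad\sum_mb_m^2\les M^2 .
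\end{equation}

\emph{Third step: the grid.} The function $r(x)=\min_m\big(\dist(x,J_m)+|J_m|\big)$ is $1$-Lipschitz. If $x\in J_m$, the minimum is attained at $m-1$, $m$ or $m+1$. The interval $I=\{|y-x|\le r(x)/2\}$ can meet only these three intervals, and those which it meets have length at least $r(x)/2$. Hence $|p|\les\jp{p(x)}$ on $I$ and $|I|^{2\gamma}\mu(I)\les\jp{p(x)}^2$. By \eqref{Poincare}, the function $p(x+r(x)\,\cdot)/\jp{p(x)}$ is bounded in $H^\sigma(-\frac12,\frac12)$, uniformly in $x$.

Let $\kappa\le1/100$. The map $x\mapsto x+\kappa r(x)$ is a bijection, and the orbit $(x_k)$ of $0$ is a grid. Extend the above function to an element of $H^\sigma(\R)$ and apply \eqref{Hardy} to its dilate. This gives $\|u_k(0)\|_{H^\sigma}\les\kappa^\gamma$, and hence the first part of \eqref{gridsum} for small $\kappa$. Since $2\gamma=2\sigma-1$, with constants depending on $\kappa$ we have
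$$
\sum_ka_k^2\ell_k^{-2\gamma}\les\int\frac{\jp p^2}{r^{2\sigma}}\,dx\les\sum_m\int\frac{A_m^2\,dx}{(\dist(x,J_m)+|J_m|)^{2\sigma}}\les\sum_mb_m^2\les M^2 .
$$

Along a convergent sequence of data, the densities of the measures $\mu$ converge in $L^1$, by \eqref{square} and \eqref{Hardy}. The first step gives $c|m|\le|y_m|\le C_m$ and $c|k|\le|x_k|\le C_k$, uniformly along the sequence. By \eqref{bm} the tails of $\sum b_m^2$ are uniformly small. So are the tails of the first integral above, and those of the series in \eqref{gridsum}.
\end{proof}

\section{Cauchy problem}\label{S:Cauchy}

We first estimate smooth solutions on a grid. We then construct solutions by compactness, prove uniqueness, and finally sum the pieces.

\subsection{A priori estimate}
Set $\nu_k=1/(a_k^2\ell_k)$.

\begin{prop}\label{P:apriori}
There is $\delta_0>0$ with the following property. Let $f$ be a smooth solution on $[0,T]$ such that $f(0)$ has a $(\delta,\tau)$-grid with $\delta\le\delta_0$, $\sup_k\ell_k<\infty$ and $T\le\delta\tau$. Let $\dot X_k=-\frac1\pi\RE W_f(t,X_k)$. Then \eqref{spacing} holds, $\|u_k(t)\|_B\les\delta$, and for every weight
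\begin{equation}\label{apriori}
\sup_{[0,T]}\|v_k\|_w+\nu_k\int_0^T\|v_k\|_{w,1}\,dt\les\sup_m2^{-|k-m|}\beta_m,
\end{equation}
where $\beta_m=\|v_m(0)\|_w+\delta+\delta\tau\ell_m^{-1}a_m^{1/2}w(a_m)$.
\end{prop}

\begin{proof}
Fix a small $\eps\le\eps_0$, and take $\delta_0\ll\eps$. Assume first that \eqref{spacing} and $\sup_k\|u_k\|_B\le\eps$ hold on $[0,T]$. Omitting the index $k$, multiply \eqref{para} by $\phi_2$ to get
$$
\ell\,\partial_tv-Vv_x+a^{-2}\Lambda v=a^{-2}\phi_2R_1+\phi_2R_2+a^{-2}[\Lambda,\phi_2]u-V\phi_2'u\qquad\text{on }\R .
$$
Apply $P_j$ and take the scalar product with $P_jv$. We have $(\Lambda P_jv,P_jv)\ge2^{j-1}\|P_jv\|_{L^2}^2$ for $j\ge1$, and $|(V\partial_xP_jv,P_jv)|\les a\|P_jv\|_{L^2}^2$. Divide by $\|P_jv\|_{L^2}$, multiply by $w_j$ and sum. Proposition~\ref{P:para} and Lemma~\ref{L:product} yield
$$
\ell\frac d{dt}\|v\|_w+\frac1{2a^2}\|v\|_{w,1}\les\frac\eps{a^2}\|u\|_{w,1}+a(1+\|u\|_w)+a^{1/2}w(a).
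$$
Let $E_k$ be the left side of \eqref{apriori}. We have $T\nu_k\le Ta_k/\ell_k\le\delta$, and $\nu_j$ is comparable to $\nu_k$ for $|j-k|\le10$. Integrating and using \eqref{cover}, we find
$$
E_k\le C\beta_k+C(\eps+\delta)\max_{|j-k|\le10}E_j .
$$
Choose $\eps$ so that $C(\eps+\delta)\le2^{-11}$. The $E_k$ are bounded, because $f$ is smooth and the $\ell_k$ are bounded above and below. Multiplying by $2^{-|k-k_0|}$ and taking the supremum over $k$, we obtain \eqref{apriori}.

For $w_j=2^{j/2}$ we have $\beta_m\les\delta$, so $\|u_k\|_B\les\delta$ by \eqref{cover}. The last assertion of Proposition~\ref{P:para} gives $|\dot X_{k+1}-\dot X_k|\les a_k$, so $|X_{k+1}-X_k-\ell_k|\les\delta\ell_k$. Both assumptions are thus strictly improved if $\delta_0$ is small. The quantities involved are continuous in $t$, uniformly in $k$, and a continuity argument ends the proof.
\end{proof}

The conclusions \eqref{spacing} and $\|u_k\|_B\les\delta$ imply that $f$ is tame, with constants $\tau/2$ and $K\les1$. To see this at $x\in[X_k,X_{k+1}]$, apply \eqref{near} to a primitive of $u_k$.

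\subsection{Approximate solutions}
We use two known results. For $f_0\in H^\infty$, equation \eqref{M0} has a maximal solution in $C^1([0,T^*);H^\infty)$ \cite{CG}. If $T^*<\infty$, then $f_x$ cannot remain bounded with a uniform modulus of continuity on $[0,T^*)$ \cite[Theorem~1.2]{CGSV}.

\begin{lemma}\label{L:life}
If $f_0\in H^\infty$ has a $(\delta,\tau)$-grid with $\delta\le\delta_0$ and $\sup_k\ell_k<\infty$, then $T^*>\delta\tau$.
\end{lemma}

\begin{proof}
Otherwise, \eqref{apriori} with $w_j=2^j$ bounds $f_x$ in $C^{1/2}(\R)$ uniformly on $[0,T^*)$.
\end{proof}

We record the regularity of the limit by means of frequency envelopes, a device due to Tao \cite{Tao}. Set $\Gamma(i)=\min(2^{\theta i},2^{i/4})$ and
\begin{gather*}
D_m(j)=\|P_jv_m(0)\|_{L^2}+\one_{j=0}+\tau\ell_m^{-1}a_m^{1/2}\,\one_{2^j\le a_m<2^{j+1}},\\
e_k(n)=\sum_m2^{-|k-m|}\sum_{j\ge0}\Gamma(j-n)D_m(j).
\end{gather*}
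The sequence $2^{-\sigma i}\Gamma(i)$ is summable over $\mathbb Z$ when $1/4<\sigma<\theta$. By Young's inequality, for a $(\delta,\tau)$-grid and $1/2<\sigma<\theta$,
\begin{equation}\label{envsum}
\sum_n2^{n/2}e_k(n)\les1,\qquad\|2^{\sigma n}e_k(n)\|_{\ell^2_n}\les\sum_m2^{-|k-m|}\Big(1+\|v_m(0)\|_{H^\sigma}+\frac{\tau a_m^{1+\gamma}}{\ell_m}\Big).
\end{equation}

\begin{prop}\label{P:exist}
There is $\delta_1>0$ such that, if $f_0\in C^1$ has a $(\delta,\tau)$-grid with $\delta\le\delta_1$, then \eqref{M} has a tame solution on $[0,T]$, $T=\delta\tau$, with $f(0)=f_0$. There are continuous curves $X_k$ satisfying \eqref{spacing} such that $v_k\in C([0,T];L^2)$ and
\begin{equation}\label{env}
\sup_{[0,T]}\|P_nv_k\|_{L^2}+\nu_k2^n\int_0^T\|P_nv_k\|_{L^2}\,dt\les e_k(n).
\end{equation}
Each $X_k$, and the $C^1$ norm of $f$ on each compact set, is bounded in terms of $\tau$, $f_0(0)$ and finitely many of the $a_k,\ell_k$.
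\end{prop}

\begin{proof}
\emph{First step: approximation of the data.} Given $N$, keep the steps $\ell_k$ for $|k|\le N$ and replace them by $\ell_{\pm N}$ for $\pm k>N$. Keep $f_0'$ on $[x_{-N},x_N]$, and replace it for $\pm(x-x_{\pm N})>0$ by
$$
q_{\pm N}+\phi_2\Big(\frac{x-x_{\pm N}}{\ell_{\pm N}}\Big)(f_0'-q_{\pm N}).
$$
By \eqref{partition} at $t=0$, the new grid is a $(C\delta,\tau/2)$-grid for the primitive $\tilde f$ with $\tilde f(0)=f_0(0)$. This function is affine near $\pm\infty$. For $R$ large, on $\pm x\ge R/2$ the function $\phi_1(x/R)\tilde f$ has slope $O(a_{\pm N})$, and its second derivative tends to $0$ uniformly as $R\to\infty$. Fix such an $R$ and then mollify at a small enough scale. We obtain $f_0^N\in C_c^\infty$ with a $(C_1\delta,\tau/C_1)$-grid having bounded steps. We can arrange that $f_0^N(0)\to f_0(0)$ and that, for each $k$, $q_k^N\to q_k$ and $u_k^N(0)\to u_k(0)$ in $B$.

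\emph{Second step: compactness.} Take $\delta_1=\delta_0/C_1$. By Lemma~\ref{L:life} and Proposition~\ref{P:apriori}, the corresponding smooth solutions $f^N$ exist on $[0,T]$ and are uniformly tame. The point $z^N(t,X_0^N(t))$ moves with velocity $-\frac1\pi\overline{W_{f^N}}$, so it stays bounded by \eqref{log}. From \eqref{spacing} and $\|u_k^N\|_B\les\delta$ we deduce bounds for $X_k^N$ and local bounds for $f_x^N$ and $f^N$. Then \eqref{log} bounds $\dot X_k^N$ and $f_t^N$.

Along a subsequence, $f^N\to f$ locally uniformly and $X_k^N\to X_k$ uniformly. Since $u_k^N$ is bounded in $B$ and has fixed compact support, $u_k^N\to u_k$ in $C([0,T];L^2)$. The bounds \eqref{spacing} and $\|u_k\|_B\les\delta$ pass to the limit.

Apply \eqref{apriori} with the weight $w_j=2^{\theta n}\Gamma(j-n)$. This gives \eqref{env} for $f^N$. The sums $\sum_j\Gamma(j-n)D_m^N(j)$ are bounded uniformly in $m$ and $N$, so we may let $N\to\infty$ by dominated convergence, at the cost of a constant factor. Hence \eqref{env} holds for $f$. Together with \eqref{envsum} it gives $v_k\in C([0,T];B)$, and so $f_x\in C([0,T];B_{loc})$ by \eqref{partition}.

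\emph{Third step: the equation.} We have $\|s_\alpha f^N\|_{L^2_{loc}}\les|\alpha|^{3/2}$. By \eqref{near}, the region $|x-y|<r$ contributes $O(r^{1/2})$ to $W_{f^N}$ in $L^2_{loc}$, uniformly in $N$ and $t$. The remaining part converges by dominated convergence. Thus $f$ satisfies \eqref{M} in the sense of distributions. The right side is continuous, so $f$ is a solution.
\end{proof}

\subsection{Uniqueness}
The proof uses a maximum principle for the difference of two solutions, as in \cite{CGSV,Cameron}, combined with an Osgood argument at infinity.

\begin{prop}\label{P:unique}
Two tame solutions $f,g$ with the same initial value coincide.
\end{prop}

\begin{proof}
We may take common constants $\tau\le1$ and $K$. In this proof, constants depend on $f$ and $g$. Write $A(x)=\jp{f_x(x)}$ and $L(x)=\log(2+|x|)$.

\emph{First step: consequences of tameness.} Starting from a point $x$, cover each half-line by consecutive intervals $I$ of length $\tau A(y_I)$, where $y_I$ is the endpoint nearer to $x$. By \eqref{tame1}, $A$ is comparable to $|I|/\tau$ on $I$, and $A(y)\les A(x)+|x-y|$. Thus $|z_f(x)|\les\jp x^2$, and \eqref{log} gives $|W_f|\les L$. The same holds for $g$. We claim that
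\begin{equation}\label{far}
\int_{|x-y|>\tau}\frac{dy}{|z_f(x)-z_f(y)||x-y|}\les\frac1{A(x)},\qquad
\int_{|x-y|>\tau}\frac{A(y)\jp y^{1/4}\,dy}{|z_f(x)-z_f(y)||x-y|}\les\jp x^{1/4}.
\end{equation}
The first bound holds because $|z_f(x)-z_f(y)|\gtrsim A(x)|x-y|$ for $|x-y|\le\tau A(x)$. For the second, it suffices to show that the integral of $A(y)/|z_f(x)-z_f(y)|$ over $R\le|x-y|\le2R$ is $O(R^{1/2})$ for $R\ge\tau$. This is clear if $2R\le\tau A(x)$. Otherwise, the intervals $I$ which meet this region have total length $O(R)$. If $A(y_I)\le2$, then $I$ contributes $O(|I|/R)$. If $A(y_I)>2$, we take $f(y)$ as the variable of integration and find $O(\log(1+|I|^2/R))$. In both cases $I$ contributes $O(|I|R^{-1/2})$, which proves the claim.

\emph{Second step: a barrier.} Let $m=\jp{\varrho*f_x}$, where $\varrho\ge0$ is a mollifier supported in $(-\tau,\tau)$. Then $m$ is comparable to $A$, and $|m_x|+|m_{xx}|\les m$. Also $|m_t|\les Lm$, since $|f_t|\les Lm$. The analogous function for $g$ has the same properties and the same initial value. Hence $h=f-g$ satisfies $|h|\les Lm(2+|x|)^{Ct}$, and so
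\begin{equation}\label{crude}
|h|\les m\jp x^{1/8}\qquad\text{for }t\le t_0,
\end{equation}
where $t_0>0$ depends only on the constants above. It suffices to prove that $h=0$ on $[0,t_0]$.

Set $b=\eps(t)m\jp x^{1/4}$, where $\eps(t)=\eps(0)^{\exp(-C't)}$, $C'$ is large, and $\eps(0)$ is so small that $\eps\le1/2$ on $[0,t_0]$. We show that $|h|<b$; the result follows by letting $\eps(0)\to0$. If this fails, \eqref{crude} provides a first time $t>0$ and a point $x$ where $|h|=b$. At this point $L\les\log(1/\eps)$, again by \eqref{crude}. Say $h=b$; the other case is identical. Then
$$
h_x=b_x=O(b),\qquad h_t\ge b_t\ge\big(C'\log(1/\eps)-CL\big)b .
$$
We obtain a contradiction for $C'$ large once we show that $h_t\le CLb$ at this point.

\emph{Third step: the contact point.} Let $c_0$ be a small constant. If $b\ge c_0m$, then $|h_t|\les L(m+|b_x|)\les Lb$. Assume now that $b<c_0m$, so that $|g_x-f_x|\le A/10$ at $x$. Subtracting the equations, and writing $\alpha=x-y$, we get
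$$
\pi h_t=h_x\RE W_f-\pv\int(h(x)-h(y))\frac{k(\alpha)}{\alpha^2}\,dy-\int_{|y|>1}h(y)\RE\frac{1+ig_x(x)}{z_f(y)z_g(y)}\,dy,
$$
where, with $D=\Delta_\alpha f(x)$ and $D'=\Delta_\alpha g(x)$,
$$
k(\alpha)=\RE\frac{1+ig_x(x)}{(1+iD)(1+iD')}=\frac1{1+D^2}\Big(1+\frac{(g_x(x)-D')(D+D')}{1+D'^2}\Big).
$$
The first term is $O(Lb)$. The last term is $O(b)$, by \eqref{far} at $x=0$ and the bounds $|z_g(y)|\ge|y|$ and $|z_f(y)|\gtrsim|z_f(y)-z_f(0)|$ for $|y|>1$. The part $|\alpha|>\tau$ of the middle term is $O(b)$ as well, by \eqref{far} and $|z_g(x)-z_g(y)|\ge|\alpha|$.

For $|\alpha|\le\tau$, \eqref{tame1} gives $|g_x(x)-D'|\le0.11A$, $|D+D'|\le2.31A$ and $\jp{D'}\ge0.79A$. Hence $0<k\les1$. By \eqref{tame2}, $\int_0^\tau|k(\alpha)-k(-\alpha)|\,d\alpha/\alpha\les1$. Since
$$
h(x)-h(y)\ge b(x)-b(y)=b_x(x)\alpha+O(b(x)\alpha^2),
$$
this part of the middle term is at most $Cb$.
\end{proof}

\subsection{End of the proof}

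\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\theta>\sigma$, and take the grid of Proposition~\ref{P:grid} with $\delta=\delta_1$. By \eqref{gridsum},
\begin{equation}\label{long}
\ell_k\ge\tau a_k^{1/\gamma}\ge\tau a_k\qquad\text{with }\tau=cM^{-1/\gamma}.
\end{equation}
Propositions~\ref{P:exist} and~\ref{P:unique} give a unique tame solution on $[0,\delta\tau]$. We have $\tau a_m^{1+\gamma}/\ell_m\le a_m\le(1+C\delta)^{|k-m|}a_k$, so the second series in \eqref{envsum} converges. By \eqref{env}, $v_k$ belongs to $C([0,T];H^\sigma)\cap L^2(0,T;H^{\sigma+1/2})$. This proves $i)$.

Assume now that $s\le s_*$, which means that $1+\gamma\le1/\gamma$. By \eqref{long}, $\tau a_m^{1+\gamma}/\ell_m\le1$. Hence $\|v_k(t)\|_{H^\sigma}\les1$ uniformly in $k$ and $t$, and \eqref{partition} gives $\|\chi_kf_x\|_{\dot H^\sigma}\les a_k\ell_k^{-\gamma}$. For given $x$ and $\alpha$, only a bounded number of the quantities $s_\alpha(\chi_kf_x)(x)$ are nonzero. By \eqref{square}, for any set $\mathcal K$ of indices,
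\begin{equation}\label{tail}
\Big\|\sum_{k\in\mathcal K}\chi_kf_x\Big\|^2_{\dot H^\sigma}\les\sum_{k\in\mathcal K}a_k^2\ell_k^{-2\gamma}.
\end{equation}
Each term is continuous in time, so $f\in C([0,T];\dot H^s)$, and $\|f(t)\|_{\dot H^s}\les M$ by \eqref{gridsum}. Uniqueness in this space holds because the solutions which belong to it are tame.

Finally, let $f_0^N\to f_0$ in $\dot H^s$, all seminorms being at most $M$. For each $m$, the numbers $x_m^N$, $\ell_m^N$, $1/\ell_m^N$ and $a_m^N$ are bounded, so the functions $v_m^N(0)$ form a precompact subset of $H^\sigma$. For each $k$, the sequences $(2^{\sigma n}e_k^N(n))_n$ therefore have uniformly small tails in $\ell^2$. By \eqref{env}, the set $\{\chi_k^Nf_x^N(t)\}_{N,t}$ is precompact in $H^\sigma$. By \eqref{tail} and the uniform convergence in Proposition~\ref{P:grid}, $\{f^N(t)\}_{N,t}$ is precompact in $\dot H^s$. The $f^N$ are also locally bounded in $C^1$. By Ascoli's theorem, $(f^N)$ is precompact in $C([0,T];\dot H^s)$. Every limit point is a solution with initial value $f_0$, and hence equals $f$.
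\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Corollary~\ref{C1}]
Let $\|f_0''\|_{L^\infty}\le M$ and $\tau=c/M$ with $c$ small. The map $x\mapsto x+\tau\jp{f_0'(x)}$ is a bijection, and the orbit of $0$ is a grid with $\ell_k=\tau a_k$ and $\|u_k(0)\|_{H^1}\les c$. Theorem~\ref{T2} follows from Propositions~\ref{P:exist} and~\ref{P:unique}.

If $f_0\in H^\infty$, then for any $\tau$ this map is onto, so it has an orbit through $0$, and the steps are bounded. By \eqref{Hardy} we have in addition $\|u_k(0)\|_{H^\sigma}\les\tau^\gamma\|f_0\|_{\dot H^s}$. The orbit is thus a $(\delta_0,\tau)$-grid if either $\tau\|f_0''\|_{L^\infty}$ or $\tau^\gamma\|f_0\|_{\dot H^s}$ is small. Lemma~\ref{L:life}, applied to $f_0=f(t)$, gives the corollary.
\end{proof}

\section{Ill-posedness}\label{S:ill}

We need a weak form of \eqref{M} which survives when the graph degenerates into vertical lines. For a measurable $F\colon\R\to[-\infty,\infty]$, let $\Omega_F=\{x+iy:y<F(x)\}$ and $z(y)=y+iF(y)$. For a real $\Psi\in C_c^\infty(\mathbb C)$, set
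$$
\mathcal J_\Psi(F)=-\int\bigg\{\Psi(z(y))+\frac2\pi\RE\int_{\Omega_F}\bar\partial\Psi(\zeta)\Big(\frac1{\zeta-z(y)}+\frac{\one_{|y|>1}}{z(y)}\Big)dA(\zeta)\bigg\}dy,
$$
where $dA$ is the area measure and the expression in braces is $0$ when $|F(y)|=\infty$.

\begin{lemma}\label{L:weak}
The functional $\mathcal J_\Psi$ is bounded, and it is continuous for almost everywhere convergence in $[-\infty,\infty]$. Every solution $F$ satisfies $\frac d{dt}\int_{\Omega_{F(t)}}\Psi\,dA=\mathcal J_\Psi(F(t))$.
\end{lemma}

\begin{proof}
The expression in braces is $O(\jp y^{-2})$ uniformly in $F$. The Cauchy transform of $\one_{\Omega_F}\bar\partial\Psi$ is continuous and vanishes at infinity, and in the uniform norm it depends continuously on $\one_{\Omega_F}\in L^1_{loc}$. The first two assertions follow by dominated convergence.

The time derivative equals $\frac1\pi\IM\int\Psi(z)z_xW_F\,dx$. Restrict the integral defining $W_F$ to $|x-y|>\eps$, exchange the integrals and let $\eps\to0$. The resulting integrals in $x$ converge boundedly, because the graph is $C^1$. By the Cauchy--Green formula,
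$$
\int\Psi(z)\,dz=-2i\int_{\Omega_F}\bar\partial\Psi\,dA,\qquad
\pv\int\frac{\Psi(z)\,dz}{z-z(y)}=-2i\int_{\Omega_F}\frac{\bar\partial\Psi(\zeta)}{\zeta-z(y)}\,dA-i\pi\Psi(z(y)).
$$
This gives the identity.
\end{proof}

Fix $\varphi\in C_c^\infty(\R)$ supported in $[-1,2]$, negative on $(-1,0)$, positive on $(0,2)$, and such that $\varphi(x)=x$ on $[-\frac12,\frac12]$. Consider
\begin{equation}\label{data}
f_0(x)=\sum_{n\ge n_0}a_n\ell_n\,\varphi\Big(\frac{x-n\ell_n}{\ell_n}\Big),
\end{equation}
where $n_0\ge10$, $\ell_n\ge1$, $\ell_{n+1}\ge2\ell_n$ and $a_n\to\infty$. The supports are disjoint, and $\|f_0\|_{\dot H^s}\les\sum a_n\ell_n^{-\gamma}$. Put $h_n=\ell_n/a_n$. Let $f$ be any solution on $[0,T]$ with this initial value, and let $F_n$ be the solution given by Lemma~\ref{L:frame} with $\ell=\ell_n$ and $\zeta_0=n\ell_n$.

\begin{lemma}\label{L:wall}
Let $\chi\in C_c^\infty((-\frac12,\frac12))$ be equal to $1$ near $0$, let $H\in C_c^\infty(\R)$, and let $t\in[0,T]$. As $n\to\infty$,
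\begin{equation}\label{wall}
\ell_n\int\chi(x)H\big(F_n(t/\ell_n,x)\big)\,dx=h_n\int H\,dY+t\,\mathcal I(H)+o(1),
\end{equation}
where
$$
\mathcal I(H)=\frac3\pi\int\frac{Y\,H(Y)}{(1+Y^2)(4+Y^2)}\,dY .
$$
\end{lemma}

\begin{proof}
Let $F_\infty$ be equal to $-\infty$ on $(-1,0)$, to $+\infty$ on $(0,2)$, and to $0$ elsewhere. Then $F_n(0)\to F_\infty$ pointwise. Let $0\le t_n\le T/\ell_n$. Since each $\mathcal J_\Psi$ is bounded, the indicator functions of $\Omega_{F_n(t_n)}$ converge weakly to that of $\Omega_{F_\infty}$. The limit is itself an indicator function, so the convergence holds in $L^1_{loc}$. Every subsequence of $F_n(t_n)$ therefore has a further subsequence which tends to $F_\infty$ almost everywhere. Consequently $\mathcal J_\Psi(F_n(t'))\to\mathcal J_\Psi(F_\infty)$ uniformly for $t'\le T/\ell_n$.

Take $\Psi(x+iy)=\chi(x)H'(y)$, so that $\int_{\Omega_F}\Psi\,dA=\int\chi H(F)\,dx$. At $t=0$ the left side of \eqref{wall} equals $h_n\int H$ for large $n$. By Lemma~\ref{L:weak}, it remains to compute $\mathcal J_\Psi(F_\infty)$. In the strip $|\RE\zeta|<1/2$,
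$$
W_\infty(\zeta):=\int_{y\notin(-1,2)}\Big(\frac1{\zeta-y}+\frac1y\Big)dy=\log\frac{2-\zeta}{1+\zeta}+\text{const},
$$
and $\Omega_{F_\infty}$ coincides there with $\{\RE\zeta>0\}$. Hence
$$
\mathcal J_\Psi(F_\infty)=-\frac2\pi\RE\int_{\RE\zeta>0}\bar\partial(\Psi W_\infty)\,dA=\frac1{2\pi}\int H'(Y)\log\frac{4+Y^2}{1+Y^2}\,dY=\mathcal I(H).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We begin with $ii)$. Take $a_n=n\ell_n$, with $\ell_n\ge2^n$ growing so fast that $\varpi(\ell_n)\ge n\|\varphi''\|_{L^\infty}$. Then $|f_0''(x)|\le\varpi(|x|)$, and $f_0\in\dot H^s$ for all $s>5/2$. Suppose that a solution exists. Choose $\chi\ge0$, and a nonzero $H\ge0$ supported in $(-\infty,0)$. The left side of \eqref{wall} is non-negative. Since $h_n\to0$, the right side tends to $t\,\mathcal I(H)$, which is negative for $t>0$. This is a contradiction.

We turn to $i)$, where $\gamma\le1$ and $\gamma^2+\gamma>1$. Take $a_n=2^n$ and $\ell_n=(n^2a_n)^{1/\gamma}$. Then $h_n\to\infty$, $f_0''$ is bounded, and $\|f_0\|_{\dot H^s}\les1/n_0$. Suppose that $f(t)\in\dot H^s$ for some $t>0$, and put $p=f_x(t)$. If $\gamma<1$, then $p$ is $\gamma$-H\"older continuous. If $\gamma=1$, then $|s_\alpha p|\les|\alpha|$, which implies $|p(x)-p(y)|\les(1+|x-y|)\log R$ for $|x|,|y|\le R$ and $R\ge2$. By Lemma~\ref{L:frame}, the translation which defines $F_n$ is $O(C^n)$. In both cases, the function $G_n(X)=F_n(t/\ell_n,X/a_n)$ therefore satisfies
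$$
|G_n'(X)-G_n'(X')|\les\eps_n(1+|X-X'|)\quad\text{for }|X|,|X'|\le a_n,\qquad\eps_n=\frac{n\,h_n^\gamma}{a_n}.
$$
The quantity $h_n\eps_n$ is a power of $n$ times $a_n^{(1-\gamma^2-\gamma)/\gamma}$, so it tends to $0$. In the variable $X$, \eqref{wall} reads
\begin{equation}\label{wall2}
\int\chi(X/a_n)H(G_n(X))\,dX=\int H\,dY+\frac{t\,\mathcal I(H)+o(1)}{h_n}.
\end{equation}
With suitable $\chi,H\ge0$, this shows that $\{|X|\le a_n/4:|G_n(X)|\le2\}$ has measure at most $6$ for large $n$.

Let $|X_0|\le a_n/8$ and $|G_n(X_0)|<1$. Then $|G_n'(X_0)|>1/8$, since otherwise $|G_n|\le2$ on $[X_0-4,X_0+4]$. Hence $G_n'=G_n'(X_0)(1+O(\eps_n))$ on $[X_0-20,X_0+20]$. It follows that the component $I$ of $\{|G_n|<1\}$ which contains $X_0$ lies in this interval, and that $G_n$ maps it bijectively onto $(-1,1)$.

Now take $\chi$ supported in $(-\frac18,\frac18)$, and $H$ odd, supported in $(-1,1)$, with $\mathcal I(H)\ne0$. Since $\int H=0$ and $1/a_n\le\eps_n$, the change of variable $Y=G_n(X)$ gives
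$$
\int_I\chi(X/a_n)H(G_n(X))\,dX=O(\eps_n|I|).
$$
These components have total length at most $6$, so the left side of \eqref{wall2} is $O(\eps_n)=o(1/h_n)$. Thus $t\,\mathcal I(H)=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\mathbb R)$}, arXiv:2612.15014.

\bibitem{AL} T. Alazard and O. Lazar, \emph{Paralinearization of the Muskat equation and application to the Cauchy problem}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{AN} T. Alazard and Q.-H. Nguyen, \emph{Endpoint Sobolev theory for the Muskat equation}, Comm. Math. Phys. 397 (2023).

\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991).

\bibitem{Cameron} S. Cameron, \emph{Global well-posedness for the two-dimensional Muskat problem with slope less than 1}, Anal. PDE 12 (2019).

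\bibitem{CCFGL} \'A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M. L\'opez-Fern\'andez, \emph{Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. 175 (2012).

\bibitem{CNX} K. Chen, Q.-H. Nguyen and Y. Xu, \emph{The Muskat problem with $C^1$ data}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{CCGS} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain, \emph{On the global existence for the Muskat problem}, J. Eur. Math. Soc. 15 (2013).

\bibitem{CGSV} P. Constantin, F. Gancedo, R. Shvydkoy and V. Vicol, \emph{Global regularity for 2D Muskat equations with finite slope}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1507.01386.

\bibitem{CG} D. C\'ordoba and F. Gancedo, \emph{Contour dynamics of incompressible 3-D fluids in a porous medium with different densities}, Comm. Math. Phys. 273 (2007).

\bibitem{DLL} F. Deng, Z. Lei and F. Lin, \emph{On the two-dimensional Muskat problem with monotone large initial data}, Comm. Pure Appl. Math. 70 (2017).

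\bibitem{GGHP} E. Garc\'ia-Ju\'arez, J. G\'omez-Serrano, S. V. Haziot and B. Pausader, \emph{Desingularization of small moving corners for the Muskat equation}, Ann. PDE 10 (2024).

\bibitem{Matioc} B.-V. Matioc, \emph{The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results}, Anal. PDE 12 (2019).

\bibitem{Muskat} M. Muskat, \emph{Two fluid systems in porous media. The encroachment of water into an oil sand}, Physics 5 (1934).

\bibitem{NP} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{Sanchez} O. S\'anchez, \emph{Unbounded solutions for the Muskat problem}, arXiv:2312.08347.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001).

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

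\bibitem{XCCHN} Y. Xu, S. Cameron, K. Chen, R. Hu and Q.-H. Nguyen, \emph{The Muskat problem with a large slope}, arXiv:2411.01501.

\bibitem{Zlatos} A. Zlato\v s, \emph{The 2D Muskat problem I: local regularity on the half-plane, plane, and strips}, arXiv:2401.14659.

\end{thebibliography}

\end{document}
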